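\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sequential Monte Carlo smoothing without transition densities:\\ a stable algorithm and the minimax rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the smoothing of additive functionals in state space models whose dynamics can be simulated but whose transition density cannot be evaluated. Backward smoothers are then unavailable. The trajectory-based estimator has an asymptotic variance that is quadratic in the number $n$ of observations, and the bias of the fixed-lag estimator vanishes only if the lag grows. We introduce an online particle smoother that needs only the simulator, and whose lag depends neither on $n$ nor on the number $N$ of particles. For strongly mixing models on $[0,1]^d$ with an $\alpha$-H\"older transition density, its mean squared error is $O\{(d/\alpha)(n/N+n^2/N^2)\}$ once $\log N$ exceeds a multiple of $d/\alpha$. We also prove a lower bound for all algorithms that call the simulator $nN$ times. For large $N$, the minimax mean squared error has exact order $(n/N)\min(n,d/\alpha)$. Without smoothness, no such algorithm avoids the quadratic growth, and a logarithmic lag is optimal up to a factor $\log\log N$.
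\end{abstract}

\section{Introduction}

Let $\{X_k;k\ge0\}$ be a hidden Markov chain on a space $(\mathsf X,\mathcal X)$, started at a known point $x_0$. Its transition from time $k-1$ to time $k$ has density $q_k(x,x')$ with respect to a probability measure $\mu$. An initial distribution can be treated as the first transition. Each transition also produces a real random variable $S_k$, and the law of $(X_k,S_k)$ given the past depends only on $X_{k-1}$. The usual choice is $S_k=s_k(X_{k-1},X_k)$, but $S_k$ may also be a functional of a continuous-time path joining the two states. Given the hidden variables, the observations $Y_1,Y_2,\dots$ are independent, and $Y_k$ has likelihood $g_k(X_k)$. We fix the observed record and wish to compute
\begin{equation}\label{target}
\gamma_n\triangleq\E\Big[\sum_{k=1}^nS_k\,\Big|\,Y_{1:n}\Big].
\end{equation}
Both the E-step of the EM algorithm and the score function have this form \cite{CMR}.

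A particle filter gives an immediate estimator of $\gamma_n$, obtained by summing the terms along ancestral lines. These lines coalesce, and the asymptotic variance of the estimator grows quadratically in $n$ \cite{PDS}. Olsson, Capp\'e, Douc and Moulines \cite{OCDM} analysed a remedy due to Kitagawa and Sato \cite{KS}, in which each term is frozen after a fixed lag. Under a strong mixing condition and with a lag of order $\log n$, they bounded the $\mathsf L^p$ error by a multiple of $n\log n/\sqrt N$, where $N$ is the number of particles. Backward smoothers later removed the degeneracy altogether \cite{DDS,DGMO,OW}. Under strong mixing, their mean squared error can be bounded by a multiple of $n/N+n^2/N^2$ \cite{DL}. A recent numerical comparison of the two approaches is \cite{Kit}.

Backward smoothers evaluate $q_k$. In many applications the dynamics are given only by a simulator; this is the \emph{plug-and-play} setting of Bret\'o et al.\ \cite{BHIK}. Extensions of backward smoothing to intractable models need an estimator of the density \cite{GLO} or a coupling of the dynamics from different starting points \cite{DC}. With a simulator alone, one can truncate the memory as in \cite{OCDM} or shrink the running sums towards their mean \cite{NFM}, and both devices leave a bias that does not vanish as $N\to\infty$ unless they are gradually switched off. To our knowledge, it has not been known whether a simulator suffices to obtain the Monte Carlo rate together with a variance linear in $n$.

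In this paper we show that it does, and we determine the price. We construct an online smoother which attains the bound of backward smoothing, multiplied by $d/\alpha$, whenever $q_k(x,\cdot)$ is $\alpha$-H\"older on $[0,1]^d$. This holds in every dimension and for every $\alpha\in(0,1]$. We then consider all algorithms that make $nN$ adaptive calls to the simulator. For $N\ge n$, their minimax mean squared error $R$ satisfies
\begin{equation}\label{intro}
c\,\frac nN\min\Big\{n,\frac d\alpha,\frac{\log N}{\log\log N}\Big\}\le R\le C\,\frac nN\min\Big\{n,\frac d\alpha,\log N\Big\},
\end{equation}
with constants that do not depend on $n$, $N$, $d$ or $\alpha$. The three terms of the upper bound correspond to the trajectory-based estimator, the new smoother and a fixed-lag estimator. Thus path degeneracy can be removed for smooth dynamics, whereas for rough dynamics it affects every simulation-based method, whether or not it resamples.

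Several ideas have been borrowed from other fields. Expanding an operator around a coarse projection and truncating the memory is the Mori--Zwanzig, or transfer tensor, method of statistical physics \cite{CC}. Removing a smoothing bias order by order is the principle of higher order influence functions \cite{RLTV}. The lower bound uses fine random perturbations in the manner of \cite{BM}, and its proof is related to the decay of information on trees \cite{EKPS}. Golowich et al.\ \cite{Gol} prove a lower bound for myopic particle methods in a different problem, that of sampling a trajectory.

\section{Particle approximation of additive functionals}

\subsection{The particle filter}

We use the bootstrap filter with multinomial resampling. Put $g_0\equiv1$ and $\xi_0^i=x_0$ for $1\le i\le N$. At time $k\ge1$, independently for each $i$, draw an index $I_k^i$ with probabilities proportional to $g_{k-1}(\xi_{k-1}^1),\dots,g_{k-1}(\xi_{k-1}^N)$. Then call the simulator at $\xi_{k-1}^{I_k^i}$ to obtain $(\xi_k^i,S_k^i)$.

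An \emph{array} at time $k$ is a vector $z=(z^1,\dots,z^N)$ indexed by the particles, and $\eta_k^N(z)\triangleq N^{-1}\sum_iz^i$. A function $\varphi$ on $\mathsf X$ is identified with the array $(\varphi(\xi_k^i))_i$. Arrays from earlier times are evaluated along ancestral lines, and products are taken entrywise. Our estimators have the form
\begin{equation}\label{est}
\widehat\gamma_n=\frac{\eta_n^N(g_n\tau_n)}{\eta_n^N(g_n)}
\end{equation}
for a recursively updated array $\tau_k$. The trajectory-based estimator corresponds to $\tau_0=0$ and $\tau_k^i=\tau_{k-1}^{I_k^i}+S_k^i$.

\subsection{Lagged cell averaging}

Fix a partition of $\mathsf X$ into $K$ cells and an integer lag $\Delta$. For an array $z$ at time $k$, let $(\Pi_kz)^i$ be the arithmetic mean of the entries $z^{i'}$ for which $\xi_k^{i'}$ lies in the same cell as $\xi_k^i$. Each particle carries a \emph{pooled statistic} $m_k^i$ and \emph{residuals} $r_k^{0,i},\dots,r_k^{\Delta,i}$, all zero at time $0$. After the filter step at time $k$, it inherits
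\begin{equation}\label{inherit}
z_k^{0,i}\triangleq m_{k-1}^{I_k^i}+S_k^i,\qquad z_k^{j,i}\triangleq r_{k-1}^{j-1,I_k^i},\quad1\le j\le\Delta.
\end{equation}
The cell averages are then transferred to the pooled statistic:
\begin{equation}\label{pool}
u_k^j\triangleq\Pi_kz_k^j,\qquad r_k^j\triangleq z_k^j-u_k^j,\qquad m_k\triangleq\sum_{j=0}^\Delta u_k^j .
\end{equation}
The estimator is (\ref{est}) with $\tau_k\triangleq m_k+\sum_{j=0}^\Delta r_k^j$. Each time step requires $N$ simulations, the location of each particle in the partition, and $O(N\Delta)$ further operations.

It follows from (\ref{inherit}) and (\ref{pool}) that
\begin{equation}\label{tau}
\tau_k^i=(\tau_{k-1}-r_{k-1}^\Delta)^{I_k^i}+S_k^i .
\end{equation}
So the method differs from the trajectory-based one only in that the oldest residual is discarded. With a single cell, it freezes $S_t$ at the value $\eta^N_{t+\Delta}(S_t)$ and is a fixed-lag smoother.

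The reason for using several cells is the following. Suppose that $q_k(x,\cdot)$ varies by at most $\epsilon$ on each cell. Then the conditional mean of an inherited quantity, given the new position, is constant on cells up to a relative error of order $\epsilon$. Each passage through (\ref{pool}) therefore multiplies the part of a residual that is correlated with future observations by $O(\epsilon)$. Since $\epsilon$ can be a negative power of $N$, a bounded number of passages should bring this part below the Monte Carlo error.

\section{Theoretical evaluation of the method}

We work under a strong mixing condition of the kind used in \cite{OCDM}. Since each $g_k$ may be multiplied by a constant, only the ratio of its bounds matters.
\begin{itemize}
\item[(A1)] There are positive constants $\sigma_-,\sigma_+,g_-$ such that $\sigma_-\le q_k\le\sigma_+$, $g_-\le g_k\le1$ and $|S_k|\le1$ for all $k\ge1$.
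\item[(A2)] Each cell has $\mu$-measure $1/K$, and $|q_k(x,x')-q_k(x,x'')|\le\epsilon$ for all $k$ and $x$ whenever $x'$ and $x''$ belong to the same cell.
\end{itemize}
No regularity is required of $g_k$ or $S_k$. The norm $\|\cdot\|_p$ refers to the randomness of the simulation.

\subsection{Main results}

\begin{thm}\label{upper}
Assume (A1) and (A2). There is a constant $C$, depending only on $\sigma_-,\sigma_+,g_-$, such that the following holds for all $n,N\ge1$ and $\Delta\ge2$. If $\epsilon+\Delta^2K/\sqrt N\le1/C$, then the estimator defined by (\ref{est})--(\ref{pool}) satisfies
\[
\|\widehat\gamma_n-\gamma_n\|_2\le C\Big\{\sqrt{\frac{n\Delta}N}+\frac{n\sqrt\Delta}N+n(C\epsilon)^\Delta\Big\}.
\]
\end{thm}

The number of cells does not appear in the bound. In the truncation term, the mixing rate of \cite{OCDM} has been replaced by $C\epsilon$, which decreases when the partition is refined. To exploit this, we use the following condition, in which $|\cdot|_\infty$ is the maximum norm.
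\begin{itemize}
\item[(A3)] $\mathsf X=[0,1]^d$, $\mu$ is Lebesgue measure and $|q_k(x,x')-q_k(x,x'')|\le L|x'-x''|_\infty^\alpha$ for all $k,x,x',x''$.
\end{itemize}

\begin{cor}\label{holder}
Assume (A1) and (A3) with $0<\alpha\le1$. Take $\Delta=\lceil8d/\alpha\rceil$, and divide $[0,1]^d$ into $\lfloor N^{1/(4d)}\rfloor^d$ equal cubes. There is a constant $C$, depending only on $\sigma_-,\sigma_+,g_-,L$, such that for $\log N\ge Cd/\alpha$ and all $n\ge1$,
\[
\|\widehat\gamma_n-\gamma_n\|_2^2\le C\,\frac d\alpha\Big(\frac nN+\frac{n^2}{N^2}\Big).
\]
\end{cor}

The tuning does not involve the horizon or the mixing constants.

\subsection{Extension to arbitrary simulation-based algorithms}

Fix $0<\sigma_-<1<\sigma_+$, $0<g_-<1$ and $L>0$. For $\alpha\in(0,1]$, let $\mathcal M(d,\alpha)$ be the class of models with $x_0=0$ that satisfy (A1) and (A3). For $\alpha=0$ we omit the H\"older inequality and put $d/\alpha=\infty$.

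A \emph{simulation-based algorithm} is given the functions $g_1,\dots,g_n$. At each call it chooses a time $k$ and any state $x$, using the previous answers and its own randomness. It receives an independent draw of $(X_k,S_k)$ given $X_{k-1}=x$. Its other computations are unrestricted. Define
\[
R_{d,\alpha}(n,N)\triangleq\inf_{\widehat\gamma}\ \sup_{\mathcal M(d,\alpha)}\|\widehat\gamma-\gamma_n\|_2^2,
\]
where the infimum is over algorithms making at most $nN$ calls.

\begin{thm}\label{minimax}
There are positive constants $c$ and $C$, depending only on $\sigma_-,\sigma_+,g_-,L$, such that the following holds for all $d,n\ge1$, $\alpha\in[0,1]$ and $N\ge16$.
\begin{itemize}
\item[(i)] If $N\ge n$, then
\[
R_{d,\alpha}(n,N)\le C\,\frac nN\min\Big\{n,\frac d\alpha,\log N\Big\}.
\]
\item[(ii)] In all cases,
\[
R_{d,\alpha}(n,N)\ge c\,\frac nN\min\Big\{n,\frac d\alpha,\frac{\log(nN)}{\log\log(nN)}\Big\}.
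\]
This remains true if $q_k$ and $g_k$ do not depend on $k$, the density is H\"older in both arguments, and $S_k=s(X_k)$ for a known function $s$.
\end{itemize}
\end{thm}

The theorem implies (\ref{intro}). For fixed $d$ and $\alpha>0$, it shows that $R_{d,\alpha}(n,N)$ has exact order $(n/N)\min(n,d/\alpha)$ for large $N$, uniformly in $n\le N$. Hence the factor $d/\alpha$ in Corollary~\ref{holder} cannot be improved. For $\alpha=0$ it gives
\[
\liminf_{N\to\infty}N\,R_{d,0}(n,N)\ge c\,n^2 .
\]
Under (A1) alone, therefore, the quadratic growth of the trajectory-based estimator is shared by all simulation-based algorithms, although backward smoothers have linear growth on the same class.

\begin{remark}
The two bounds match whenever $\min(n,d/\alpha)\le\log N/\log\log N$. Otherwise they may differ by a factor of at most $\log\log N$, which we have not been able to remove. The lower bound concerns the worst observation record. It does not cover algorithms that inspect the simulator or reuse its random numbers.
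\end{remark}

\begin{remark}
Corollary~\ref{holder} requires $N$ to be exponentially large in $d/\alpha$. Theorem~\ref{minimax}(ii) shows that some such requirement is natural: for $n\le N\le e^{d/\alpha}$, no algorithm improves on a logarithmic lag by more than a factor of order $\log\log N$.
\end{remark}

\section{Application to maximum likelihood estimation}

Let the model depend on a parameter $\theta$ in a closed set $\Theta\subseteq\mathbb R^p$, and let the complete data likelihood be an exponential family. The EM update then has the form $\mathsf M(\theta)=\bar\theta(\gamma_n(\theta)/n)$. Here $\gamma_n(\theta)$ is a vector of $d_s$ functionals of type (\ref{target}), and $\bar\theta:\mathbb R^{d_s}\to\Theta$ is the M-step. Define $\theta_{i+1}=\bar\theta(\widehat\gamma_n(\theta_i)/n)$, using a new run of the smoother of Corollary~\ref{holder} at each iteration.

\begin{cor}
Suppose that the conditions of Corollary~\ref{holder} hold uniformly in $\theta\in\Theta$. Suppose also that $\bar\theta$ is $L_1$-Lipschitz and that $\mathsf M$ is a contraction of $\Theta$ with constant $\lambda<1$ and fixed point $\widehat\theta_n$. Then
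\[
\|\theta_i-\widehat\theta_n\|_2\le\lambda^i|\theta_0-\widehat\theta_n|+\frac{CL_1}{1-\lambda}\sqrt{\frac{d_sd}\alpha}\Big(\frac1{\sqrt{nN}}+\frac1N\Big).
\]
\end{cor}

\begin{proof}
We have $|\theta_{i+1}-\widehat\theta_n|\le\lambda|\theta_i-\widehat\theta_n|+L_1|\widehat\gamma_n(\theta_i)-\gamma_n(\theta_i)|/n$. Apply Corollary~\ref{holder} conditionally on $\theta_i$, and iterate.
\end{proof}

If $\lambda$ and $L_1$ do not depend on $n$, the simulation error is $o(n^{-1/2})$ as soon as $N/\sqrt n\to\infty$. This is the requirement obtained from \cite{DL} when the density is known. The bound of \cite{OCDM} gives the same conclusion for $N/(n\log^2n)\to\infty$.

\begin{example}
A uniformly elliptic diffusion with smooth coefficients on the $d$-dimensional torus has a smooth, positive transition density, which is rarely available in closed form. Suppose that it is observed at integer times, with likelihoods bounded away from zero and infinity. Then (A1) and (A3) hold with $\alpha=1$, and $S_k$ may be any functional of the path on $[k-1,k]$ that is bounded by one.
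\end{example}

\appendix
\section{Proofs}

The letter $c$ denotes a positive constant that may change from line to line. It depends only on $\sigma_-,\sigma_+,g_-$ and, from Section~\ref{secup} on, $L$. We write $|\cdot|_\infty$ and $\osc$ for the supremum norm and the oscillation of a function or an array. Let $\F_k$ be generated by the particle system up to time $k$, and put $\E_k\triangleq\E[\,\cdot\,|\F_k]$. Let $\eta_k$ be the law of the path $(X_t,S_t)_{t\le k}$ given $Y_{1:k-1}$. Terms and arrays with nonpositive time index are zero.

\subsection{Preliminary estimates}

Put $\rho\triangleq1-\sigma_-/\sigma_+$. Given $Y_{1:m}$, the hidden chain is Markov in both time directions. Each forward or backward kernel is proportional to a density $q_k$ times a measure in the arrival point. It therefore dominates $1-\rho$ times a fixed probability measure, and contracts total variation by $\rho$ (compare \cite[Theorem~3.1]{OCDM}). In particular, for $l>k$,
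\begin{equation}\label{forget}
\osc\E[S_l\,|\,X_k=\cdot\,,Y_{1:m}]\le2\rho^{l-k-1}.
\end{equation}
It follows that a sum of $h$ consecutive terms $S_l$ has conditional variance at most $ch$.

Let $\beta_{k|m}(x)$ be proportional to $\E[\prod_{l=k}^mg_l(X_l)\,|\,X_k=x]$ and have supremum one, an empty product being one. Then $\beta_{k|m}\ge g_-\sigma_-/\sigma_+$, and for $k\le m+1$,
\begin{equation}\label{beta}
\beta_{k-1|m}(x)\propto g_{k-1}(x)\int q_k(x,x')\beta_{k|m}(x')\,\mu(\dd x').
\end{equation}

The first two lemmas are standard; see \cite[Proposition~A.1]{OCDM} and \cite[Chapter~7]{DM}.

\begin{lm}\label{ratio}
Let $(w^i,f^i)$, $1\le i\le N$, be i.i.d., with $g_-\sigma_-/\sigma_+\le w^i\le1$. Put $\bar f=\E[w^1f^1]/\E[w^1]$ and $\delta=\sum_iw^if^i/\sum_iw^i-\bar f$. For every real $a$ and $p\in\{2,4\}$,
\[
\|\delta\|_p\le c\,\|f^1-a\|_p/\sqrt N,\qquad|\E\delta|\le c\,\|f^1-a\|_2/N .
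\]
\end{lm}

\begin{proof}
We have $\|f^1-\bar f\|_p\le c\|f^1-a\|_p$. Write $\delta=U/W$, where $U=N^{-1}\sum_iw^i(f^i-\bar f)$ and $W=N^{-1}\sum_iw^i$. The first bound follows from the Marcinkiewicz--Zygmund inequality. The second follows from $\E\delta=\E[U(1/W-1/\E W)]$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lm}\label{filter}
Assume (A1). If $F$ is a bounded function of $(X_t,S_t)_{k-h\le t\le k}$, then
\begin{equation}\label{L4}
\|\eta_k^N(F)-\eta_k(F)\|_4\le c(h+1)|F|_\infty/\sqrt N .
\end{equation}
Moreover, if $T=\sum_{t=k-h}^kS_t$ and $T^1$ is its value along the line of particle $1$ at time $k$, then
\begin{equation}\label{linevar}
\|T^1-\eta_k(T)\|_2^2\le c(h+1)\{1+(h+1)^2/\sqrt N\}.
\end{equation}
\end{lm}

\begin{proof}
Let $F_t$ be the conditional expectation of $F$ given $Y_{1:k-1}$ and the path up to time $t$. The ratio $\eta_t^N(\beta_{t|k-1}F_t)/\eta_t^N(\beta_{t|k-1})$ equals $\eta_k(F)$ at $t=0$ and $\eta_k^N(F)$ at $t=k$. By (\ref{beta}), its increment at time $t$ is, given $\F_{t-1}$, an error of the type in Lemma~\ref{ratio}. Since $\osc F_t\le2|F|_\infty\rho^{0\vee(k-h-1-t)}$, summation gives (\ref{L4}). For (\ref{linevar}), take $F=(T-\eta_k(T))^2$. Then $\eta_k(F)\le c(h+1)$, $|F|_\infty\le4(h+1)^2$, and the left-hand side equals $\E\eta_k^N(F)$.
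\end{proof}

From now on, $\beta_k\triangleq\beta_{k|n}$.

\begin{lm}\label{decomp}
Assume (A1). Let $\tau_k^i=(\tau_{k-1}-r_{k-1})^{I_k^i}+S_k^i$, where each $r_k$ is a bounded $\F_k$-measurable array and $\tau_0=r_0=0$. Suppose that there are $H\ge1$ and $\F_{k-1}$-measurable variables $\chi_k$ with $\|\tau_k^1-\chi_k\|_2^2\le H$ for $k\le n$. Then the estimator (\ref{est}) satisfies
\[
\widehat\gamma_n-\gamma_n=U-\sum_{k=1}^{n-1}\frac{\eta_k^N(r_k\beta_k)}{\eta_k^N(\beta_k)},
\]
where $\|U\|_2\le c\sqrt H(\sqrt{n/N}+n/N)$ and $|\E U|\le c\sqrt H\,n/N$.
\end{lm}

\begin{proof}
Let $v_k(x)=\E[\sum_{l=k+1}^nS_l\,|\,X_k=x,Y_{1:n}]$, so that $\osc v_k\le c$ by (\ref{forget}). Put $G_k=\eta_k^N(\beta_k(\tau_k+v_k))/\eta_k^N(\beta_k)$. Then $G_0=\gamma_n$ and $G_n=\widehat\gamma_n$. By (\ref{beta}) and the definition of $v_k$,
\[
\frac{\E_{k-1}[\beta_k(\xi_k^1)\{\tau_k^1+v_k(\xi_k^1)\}]}{\E_{k-1}[\beta_k(\xi_k^1)]}=G_{k-1}-\frac{\eta_{k-1}^N(r_{k-1}\beta_{k-1})}{\eta_{k-1}^N(\beta_{k-1})}.
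\]
Let $\delta_k$ be $G_k$ minus this quantity, and let $U=\sum_{k=1}^n\delta_k$. Apply Lemma~\ref{ratio} conditionally on $\F_{k-1}$, with $a=\chi_k+\inf v_k$. This gives $\|\delta_k\|_2\le c\sqrt{H/N}$ and $\|\E_{k-1}\delta_k\|_2\le c\sqrt H/N$. The variables $\delta_k-\E_{k-1}\delta_k$ are orthogonal, and the bounds follow.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}

We first describe one averaging step. Suppose that, given $\F_{k-1}$, the pairs $(z^i,\xi_k^i)$ are i.i.d., and that the $z^i$ lie in an $\F_{k-1}$-measurable interval of length $Z$. For a cell $A$, let $p_A\ge\sigma_-/K$ be the conditional probability that $\xi_k^1\in A$. Let $\bar z_A$ and $\Cov_A(z,\varphi)$ be the mean of $z^1$ and its covariance with $\varphi(\xi_k^1)$, given $\F_{k-1}$ and $\xi_k^1\in A$. Test functions $\varphi$ are always bounded and deterministic.

\begin{lm}\label{cell}
Put $V(\varphi)=\eta_k^N((z-\Pi_kz)\varphi)$. Then:
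\begin{itemize}
\item[(i)] $\big\|\max_A\max_{i:\,\xi_k^i\in A}|(\Pi_kz)^i-\bar z_A|\big\|_4\le cK\|Z\|_4/\sqrt N$;
\item[(ii)] $\|V(\varphi)-\E_{k-1}V(\varphi)\|_4\le c|\varphi|_\infty\|Z\|_4/\sqrt N$;
\item[(iii)] $\E_{k-1}V(\varphi)=\sum_A\pi_A\Cov_A(z,\varphi)$, where $\pi_A\ge0$ and $0\le p_A-\pi_A\le1/N$.
\end{itemize}
\end{lm}

\begin{proof}
Condition on $\F_{k-1}$, and let $N_A$ be the binomial number of particles in $A$. Given $N_A\ge1$, the cell average has mean $\bar z_A$ and fourth central moment at most $3Z^4/N_A^2$. Also,
\[
\E_{k-1}[N_A^{-2};N_A\ge1]\le6\,\E_{k-1}[(N_A+1)^{-1}(N_A+2)^{-1}]\le6(Np_A)^{-2}.
\]
Summing over cells gives (i).

The quantity $NV(\varphi)$ is the sum over cells of the centred sums of products of $z$ and $\varphi$. Adding a point to a cell with $l\ge1$ points changes this sum by $l/(l+1)$ times the product of the deviations of the point from the two previous averages. Adding a point to an empty cell changes nothing. Replacing one pair therefore changes $NV(\varphi)$ by at most $4Z|\varphi|_\infty$, and the bounded differences inequality \cite{McD} gives (ii).

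Finally, the centred sum of products in $A$ has mean $(N_A-1)_+\Cov_A(z,\varphi)$ given $N_A$. This gives (iii), with $\pi_A=\E_{k-1}(N_A-1)_+/N$.
\end{proof}

Now put $V_k^j(\varphi)\triangleq\eta_k^N(r_k^j\varphi)$. With all maxima over $k$ restricted to $k\le n$, define
\[
a_j\triangleq\max_k\sup_{|\varphi|_\infty\le1}\|V_k^j(\varphi)\|_4,\qquad b_j\triangleq\max_k\big\||u_k^j|_\infty\big\|_4,
\]
and
\[
\Lambda_0\triangleq\max_k\|\osc m_k\|_4,\qquad\Lambda\triangleq1+\Lambda_0\vee\max_{k,j}\big\||r_k^j|_\infty\big\|_4 .
\]
These quantities are finite. Lemma~\ref{cell} applies to each $z_k^j$, with $\|Z\|_4\le2\Lambda$. In what follows, we assume that $\lambda\triangleq\epsilon+\Delta^2K/\sqrt N$ is smaller than a suitable constant.

\begin{lm}\label{stable}
There is a constant $c_1$ such that, with $\vartheta\triangleq c_1\epsilon\le1/2$,
\[
\Lambda\le c,\qquad a_j\le c(\vartheta^j+N^{-1/2}),\qquad\sum_{j=1}^\Delta jb_j\le c .
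\]
\end{lm}

\begin{proof}
For an array $y$ at time $k-1$, let $y^I$ be the array inherited at time $k$, and put
\begin{equation}\label{psi}
\psi_y(x')\triangleq\frac{\eta_{k-1}^N\big(y\,g_{k-1}\,q_k(\cdot,x')\big)}{\eta_{k-1}^N(g_{k-1})}.
\end{equation}
Then $\E_{k-1}\eta_k^N(y^I\varphi)=\int\psi_y\varphi\,\dd\mu$. In particular, $\psi_1$ is the conditional density of $\xi_k^1$. It lies in $[\sigma_-,\sigma_+]$ and varies by at most $\epsilon$ on each cell. We have
\[
p_A^2\Cov_A(y^I,\varphi)=\iint_{A\times A}\varphi(x')\{\psi_y(x')\psi_1(x'')-\psi_y(x'')\psi_1(x')\}\,\mu(\dd x')\mu(\dd x'').
\]
Hence $\sum_Ap_A|\Cov_A(y^I,\varphi)|\le c|\varphi|_\infty\Xi_k(y)$, where
\[
\Xi_k(y)\triangleq K\sum_A\iint_{A\times A}\{|\psi_y(x')-\psi_y(x'')|+\epsilon|\psi_y(x'')|\}\,\mu(\dd x')\mu(\dd x'').
\]
This is an average with respect to a deterministic probability measure, and $\Xi_k(y)\le c\epsilon|y|_\infty$.

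Put $\Xi_k^0=1+\epsilon\osc m_{k-1}$ and $\Xi_k^j=\Xi_k(r_{k-1}^{j-1})$ for $j\ge1$. For $j=0$, use $y=m_{k-1}-\min_im_{k-1}^i$ and $|S_k|\le1$. We obtain, for all $j$ and simultaneously for all $\varphi$,
\begin{equation}\label{drift}
|\E_{k-1}V_k^j(\varphi)|\le\sum_Ap_A|\Cov_A(z_k^j,\varphi)|\le c|\varphi|_\infty\Xi_k^j .
\end{equation}

Let $e_j=\max_k\|\Xi_k^j\|_4$. For $y=r_{k-1}^{j-1}$, the numerator of $\psi_y(x')-\psi_y(x'')$ is $V_{k-1}^{j-1}$ applied to a deterministic function bounded by $\epsilon$. The numerator of $\psi_y(x'')$ is $V_{k-1}^{j-1}$ applied to one bounded by $\sigma_+$. Minkowski's inequality and Lemma~\ref{cell}(ii) thus give
\begin{equation}\label{rec}
e_0\le1+\epsilon\Lambda,\qquad e_j\le c\epsilon a_{j-1}\quad(j\ge1),\qquad a_j\le c(e_j+\Lambda/\sqrt N).
\end{equation}
Therefore $e_j\le\vartheta(e_{j-1}+\Lambda/\sqrt N)$ for a suitable $c_1$, and
\begin{equation}\label{ej}
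e_j\le\vartheta^j(1+\epsilon\Lambda)+\Lambda/\sqrt N .
\end{equation}

Next let $j\ge1$. By (\ref{psi}), the mean $\bar z_A$ associated with $z_k^j$ is bounded in absolute value by $c|V_{k-1}^{j-1}(\varphi_A)|$, where
\[
\varphi_A=g_{k-1}K\int_Aq_k(\cdot,x')\,\mu(\dd x'),\qquad|\varphi_A|_\infty\le\sigma_+ .
\]
This mean is zero if $k=1$. Otherwise, (\ref{drift}) yields
\[
\max_A|V_{k-1}^{j-1}(\varphi_A)|\le c\,\Xi_{k-1}^{j-1}+\sum_A|V_{k-1}^{j-1}(\varphi_A)-\E_{k-2}V_{k-1}^{j-1}(\varphi_A)|.
\]
Lemma~\ref{cell}(i) and (ii) give $b_j\le c(e_{j-1}+K\Lambda/\sqrt N)$. By (\ref{ej}),
\begin{equation}\label{bj}
\sum_{j=1}^\Delta jb_j\le c(1+\lambda\Lambda).
\end{equation}

It remains to bound $\Lambda$. Given $\F_{k-1}$ and $\xi_k^1\in A$, the law of $I_k^1$ dominates $1-\rho$ times the normalized resampling weights, whatever $A$ is. So the means $\bar z_A$ associated with $z_k^0$ have oscillation at most $\rho\osc m_{k-1}+2$ as $A$ varies. From (\ref{pool}), Lemma~\ref{cell}(i) and (\ref{bj}),
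\[
\Lambda_0\le\rho\Lambda_0+c(1+\lambda\Lambda).
\]
Moreover, $|r_k^0|_\infty\le\osc m_{k-1}+2$ and $|r_k^j|_\infty\le|r_{k-1}^{j-1}|_\infty+|u_k^j|_\infty$. Hence
\[
\Lambda\le\Lambda_0+3+\sum_{j=1}^\Delta b_j\le c(1+\lambda\Lambda).
\]
For small $\lambda$ this gives $\Lambda\le c$. The other claims follow from (\ref{rec})--(\ref{bj}).
\end{proof}

\begin{lm}\label{spread}
The arrays $\tau_k$ satisfy the hypothesis of Lemma~\ref{decomp} with $r_k=r_k^\Delta$ and $H=c\Delta$.
\end{lm}

\begin{proof}
The recursion is (\ref{tau}). Put $\tau_k^{(h)}=m_k+\sum_{j=0}^hr_k^j$ for $-1\le h\le\Delta$. Along ancestral lines, (\ref{inherit}) and (\ref{pool}) give, for $h\ge0$,
\[
\tau_k^{(h)}=\tau_{k-1}^{(h-1)}+S_k+\sum_{j=h+1}^\Delta u_k^j .
\]
Iterating from $h=\Delta$, we get
\[
\tau_k=m_{k-\Delta-1}+\sum_{t=k-\Delta}^kS_t+\sum_{h=0}^\Delta\sum_{j=h+1}^\Delta u_{k-\Delta+h}^j .
\]
The double sum has $\mathsf L^2$ norm at most $\sum_jjb_j\le c$. Take $\chi_k=\min_im_{k-\Delta-1}^i+\eta_k(\sum_{t=k-\Delta}^kS_t)$, and apply Lemma~\ref{stable} and (\ref{linevar}).
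\end{proof}

Each discarded residual contributes an error that may be of order $N^{-1/2}$. To show that $n$ such errors add up to order $\sqrt{n/N}$, we expand them into martingales.

\begin{lm}\label{linear}
There are deterministic operators $T_k$ with $|T_k\varphi|_\infty\le c\epsilon|\varphi|_\infty$ such that, for $j,k\ge1$,
\[
\|\E_{k-1}V_k^j(\varphi)-V_{k-1}^{j-1}(T_k\varphi)\|_2\le c|\varphi|_\infty a_{j-1}/\sqrt N .
\]
\end{lm}

\begin{proof}
In Lemma~\ref{cell}(iii), replace $\pi_A$ by $p_A$. By (\ref{drift}) and (\ref{rec}), the $\mathsf L^2$ error is at most $c(K/N)|\varphi|_\infty a_{j-1}$, and $K\le\sqrt N$. By (\ref{psi}),
\[
\sum_Ap_A\Cov_A(z_k^j,\varphi)=\int V_{k-1}^{j-1}\big(g_{k-1}q_k(\cdot,x')\big)\,w^N(x')\,\mu(\dd x'),
\]
where, for $x'\in A$,
\[
w^N(x')=\frac1{\eta_{k-1}^N(g_{k-1})}\Bigg\{\varphi(x')-\frac{\eta_{k-1}^N\big(g_{k-1}K\int_Aq_k(\cdot,x'')\varphi(x'')\,\mu(\dd x'')\big)}{\eta_{k-1}^N\big(g_{k-1}K\int_Aq_k(\cdot,x'')\,\mu(\dd x'')\big)}\Bigg\}.
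\]
Define $w$ by the same formula with $\eta_{k-1}$ in place of $\eta_{k-1}^N$. All integrands are bounded and all denominators are bounded below, uniformly in $A$. Thus (\ref{L4}) gives $\|w^N(x')-w(x')\|_4\le c|\varphi|_\infty/\sqrt N$. The inequalities of Minkowski and H\"older now give the stated estimate, with
\[
T_k\varphi(x)\triangleq g_{k-1}(x)\int q_k(x,x')w(x')\,\mu(\dd x').
\]
Let $p_k$ be the density of $X_k$ given $Y_{1:k-1}$. By construction, $\int_Ap_kw\,\dd\mu=0$ for each cell $A$. By (A1) and (A2), the ratio $q_k(x,\cdot)/p_k$ varies by at most $c\epsilon$ on each cell. Since $|w|_\infty\le c|\varphi|_\infty$, the bound on $T_k\varphi$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Enlarge $c_1$ so that $|T_k\varphi|_\infty\le\vartheta|\varphi|_\infty$. By Lemmas~\ref{decomp} and \ref{spread}, it suffices to bound $\sum_{k=1}^{n-1}V_k^\Delta(\beta_k)/\eta_k^N(\beta_k)$. Put $\varphi_k^\Delta=\beta_k/\eta_k(\beta_k)$. By (\ref{L4}) and Lemma~\ref{stable}, replacing each term by $V_k^\Delta(\varphi_k^\Delta)$ changes the sum by at most
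\[
cna_\Delta/\sqrt N\le cn(\vartheta^\Delta+1/N)
\]
in $\mathsf L^2$.

Define $\varphi_{k-1}^{j-1}=T_k\varphi_k^j$ recursively, and put $\Sigma_j=\sum_{k=1}^{n-1-\Delta+j}V_k^j(\varphi_k^j)$. Then $|\varphi_k^j|_\infty\le c\vartheta^{\Delta-j}$. For $j\ge1$, the difference $\Sigma_j-\Sigma_{j-1}$ is the sum of the martingale differences $V_k^j(\varphi_k^j)-\E_{k-1}V_k^j(\varphi_k^j)$ and the remainders of Lemma~\ref{linear}. Lemmas~\ref{cell}(ii) and \ref{stable} give
\[
\|\Sigma_j-\Sigma_{j-1}\|_2\le c\vartheta^{\Delta-j}\Big\{\sqrt{\frac nN}+\frac n{\sqrt N}\big(\vartheta^{j-1}+N^{-1/2}\big)\Big\}.
\]
Also $\|\Sigma_0\|_2\le cn\vartheta^\Delta$. Summing over $j$,
\[
\|\Sigma_\Delta\|_2\le c\Big\{\sqrt{\frac nN}+\frac nN+\frac{n\Delta\vartheta^{\Delta-1}}{\sqrt N}+n\vartheta^\Delta\Big\}.
\]
Finally, the arithmetic--geometric mean inequality and $\Delta\ge2$ give
\[
\Delta\vartheta^{\Delta-1}N^{-1/2}\le(\Delta-1)\vartheta^\Delta+N^{-\Delta/2}\le(2\vartheta)^\Delta+1/N .\qedhere
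\]
\end{proof}

\subsection{Proofs of Corollary \ref{holder} and Theorem \ref{minimax}(i)}\label{secup}

\begin{proof}[Proof of Corollary \ref{holder}]
Let $C_0$ be the constant of Theorem~\ref{upper}. Condition (A2) holds with $K\le N^{1/4}$ and $\epsilon=2LN^{-\alpha/(4d)}$. If $\log N\ge Cd/\alpha$ with $C$ large enough, then $C_0\epsilon\le N^{-\alpha/(8d)}\le1/2$. Moreover,
\[
\frac{\Delta^2K}{\sqrt N}\le\frac{81\log^2N}{C^2N^{1/4}}\le\frac1{2C_0}.
\]
So Theorem~\ref{upper} applies, and $(C_0\epsilon)^\Delta\le1/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimax}(i)]
We first obtain the bound $c(n/N)\min(n,\log N)$ under (A1) alone, using a block version of the fixed-lag estimator. Take $h=\lceil\log N/\log(1/\rho)\rceil$. Divide $\{1,\dots,n\}$ into consecutive blocks of length $h$, the last one possibly shorter. Extend each block by $h$ times on both sides, within $\{1,\dots,n\}$, to form a window.

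On each window, run an independent filter with $\lfloor N/3\rfloor$ particles, started at $x_0$ just before the window. Estimate the sum of the $S_k$ over the block by the trajectory-based method, and add the results. Each time belongs to at most three windows, so there are at most $nN$ calls.

By forward and backward forgetting, restricting the model to the window changes the smoothed mean of each term in the block by at most $c\rho^h\le c/N$. Consider a window of length $l\le\min(n,3h)$. Since $l^2\le c\sqrt N$, (\ref{linevar}) shows that Lemma~\ref{decomp} applies with $r_k=0$ and $H=cl$. The variance on this window is thus at most $cl^2/N$, and the bias at most $cl^{3/2}/N$. The window lengths sum to at most $3n$. By independence, the total mean squared error is at most
\[
c\min(n,h)\Big(\frac nN+\frac{n^2}{N^2}\Big),
\]
which is the desired bound when $N\ge n$.

If $\log N<Cd/\alpha$, with $C$ as in Corollary~\ref{holder}, this proves (i). Otherwise, use whichever of the two estimators has the smaller bound.
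\end{proof}

\subsection{Proof of Theorem \ref{minimax}(ii)}

Put $B=nN$ and $D=\min\{n,d/\alpha,\log B/\log\log B\}$. We must show that $R_{d,\alpha}(n,N)\ge cn^2D/B$. We use Le Cam's method with two mixtures of models \cite[Chapter~2]{Tsy}. We may assume that the algorithm makes exactly $B$ calls and, after conditioning on its own randomness, that it is deterministic.

Consider first $g_k\equiv1$, $q^\pm(x,x')=1\pm c_0B^{-1/2}(2x_1'-1)$ and $S_k=2X_{k,1}-1$, where the subscript $1$ indicates the first coordinate. For a small constant $c_0$, these models belong to $\mathcal M(d,\alpha)$, and the two laws of the $B$ answers have Hellinger affinity at least $1/2$. The targets are $\pm c_0nB^{-1/2}/3$. Hence $R_{d,\alpha}(n,N)\ge cn^2/B$.

We may therefore assume that $D$, and with it $B$, exceeds any given constant. We may also assume that $d\le\log B$. Otherwise, we use only the first $\lfloor\log B\rfloor$ coordinates and leave the others uniform, which does not change $D$. Put
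\[
\Delta=\lfloor D/100\rfloor,\qquad\delta=\frac1{10\sqrt B},\qquad\varepsilon=\delta^{1/(\Delta+1)},\qquad\omega=\Delta^{-1/2}.
\]
Since $\log(1/\varepsilon)\ge(\log B)/(4\Delta)\ge25\max\{\log\log B,(\alpha/d)\log B\}$, we have
\begin{equation}\label{small}
\varepsilon\le(\log B)^{-12}B^{-4\alpha/d}.
\end{equation}

\paragraph{Step 1: the models.}
Let $\ell$ be the smallest power of two with $\ell^d\ge4^{\Delta+1}B^3$. Then $\ell\le2B^{4/d}$, and $M\triangleq\ell^d/4^{\Delta+1}$ is an integer with $M\ge B^3$. Divide $[0,1]^d$ into $\ell^d$ equal cubes, and index them in any fixed way by
\[
(\iota,\zeta_1,\dots,\zeta_\Delta,\mathsf a,\mathsf e)\in\{1,\dots,M\}\times\{1,\mathrm i,-1,-\mathrm i\}^\Delta\times\{-1,1\}^2 .
\]
We regard these indices as functions of $x$. Under $\mu$, they and the position of $x$ within its cube are independent and uniform.

Let $\mathsf b(x)$ be the minimum of $1$ and $2d\Delta\ell$ times the distance from $x$ to the boundary of its cube. Then $\mu(\mathsf b=1)\ge1-1/\Delta$.

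The prior is specified by independent \emph{labels} $\theta_j(\iota)\in\mathbb C\cong\mathbb R^2$, for $1\le j\le\Delta$ and $1\le\iota\le M$. Each has the law $\mathcal N(0,I_2)$ conditioned on the disc $\{|\theta|\le\Delta\}$. Put $\Psi_j(x)=\mathsf b(x)\zeta_j(x)\theta_j(\iota(x))$ and
\begin{align}
q^\pm(x,x')={}&\big\{1\pm\varepsilon\re\Psi_1(x')\big\}\prod_{j=1}^{\Delta-1}\Big\{1+\varepsilon\re\big[\Psi_j(x)e^{\mathrm i\omega\mathsf a(x')}\overline{\Psi_{j+1}(x')}\big]\Big\}\notag\\
&\times\big\{1+\varepsilon\,\mathsf b(x')\mathsf e(x')\im\Psi_\Delta(x)\big\}.\label{kernel}
\end{align}
Averaging over $\zeta_1(x'),\dots,\zeta_\Delta(x')$ and $\mathsf e(x')$ gives $1$, so $q^\pm(x,\cdot)$ is a probability density.

Each factor differs from $1$ by at most $\varepsilon\Delta^2$, so $|q^\pm-1|\le c\varepsilon\Delta^3$. Since $\mathsf b$ vanishes on the boundaries of the cubes, $q^\pm$ is Lipschitz in each argument, with constant $c\varepsilon\Delta^3(2d\Delta\ell)$. Its H\"older constant is therefore at most $c\varepsilon\Delta^3(2d\Delta\ell)^\alpha$. By (\ref{small}), both $|q^\pm-1|$ and the H\"older constant tend to zero as $B\to\infty$, uniformly in the labels.

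Finally, take $S_k=\mathsf a(X_k)$ and $g_k=(1+\kappa\mathsf e)/(1+\kappa)$, where $\kappa=(1-g_-)/(1+g_-)$. These functions do not depend on the labels or on the sign. For large $B$, all the models belong to $\mathcal M(d,\alpha)$, and $1/2\le q^\pm\le2$.

\paragraph{Step 2: the targets are separated.}
Fix the labels. Let $W_k$ consist of $\iota(X_k)$, $\mathsf a_k\triangleq\mathsf a(X_k)$ and the position of $X_k$ within its cube. Before conditioning on the observations, the $W_k$ are i.i.d.\ and have independent uniform components. Given $W=(W_k)_k$, the product form (\ref{kernel}) splits the other indices into independent Markov strands
\[
\zeta_1(X_t),\ \zeta_2(X_{t+1}),\ \dots,\ \zeta_\Delta(X_{t+\Delta-1}),\ \mathsf e(X_{t+\Delta}).
\]
If $\zeta$ is uniform on the fourth roots of unity, $z,v\in\mathbb C$ and $\Psi=\zeta v$, then
\[
\E[\Psi\{1+\varepsilon\re(z\overline\Psi)\}]=\tfrac12\varepsilon|v|^2z .
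\]
Applying this identity along a strand gives, for $t\ge1$,
\[
\kappa\,\E[\mathsf e(X_{t+\Delta})\,|\,W]=f_t\triangleq\pm\kappa\delta\,\Theta_t\sin\Big(\omega\sum_{l=t+1}^{t+\Delta-1}\mathsf a_l\Big),
\]
where
\[
\Theta_t\triangleq\mathsf b(X_{t+\Delta})\prod_{j=1}^\Delta\tfrac12|\Psi_j(X_{t+j-1})|^2 .
\]
For $k\le\Delta$, the conditional mean of $\mathsf e(X_k)$ is zero, because $\mathsf b(x_0)=0$. The posterior density of $W$ is thus proportional to $\prod_{t=1}^{n-\Delta}(1+f_t)$. Each $f_t$ depends only on $W_{t:t+\Delta}$. By (\ref{small}), $\varepsilon\le\Delta^{-8}$, so $|f_t|\le\delta\Delta^{2\Delta}\le\delta^{3/4}$.

Fix $k$, and restrict $t$ to $\{1,\dots,n-\Delta\}$. Only the factors with $t\in J\triangleq[k-\Delta,k]$ involve $\mathsf a_k$, which is centred. Hence
\[
\E[\mathsf a_k\,|\,Y_{1:n}]=\frac{\E\big[\mathsf a_k\{\prod_{t\in J}(1+f_t)-1\}\prod_{t\notin J}(1+f_t)\big]}{\E\prod_t(1+f_t)}.
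\]
The expression in braces equals $\sum_{t\in J}f_t+O(\Delta^2\delta^{3/2})$. Any product of factors with $t\in[k-2\Delta,k+\Delta]$ equals $1+O(\Delta\delta^{3/4})$. The product of the remaining factors is positive and independent of $W_{k-\Delta:k+\Delta}$, so its expectation cancels. Consequently,
\[
\E[\mathsf a_k\,|\,Y_{1:n}]=\sum_t\E[\mathsf a_kf_t]+O(\Delta^2\delta^{3/2}).
\]
The variables $\Theta_t$ are independent of the signs $\mathsf a_l$. Summing over $k$ gives
\begin{equation}\label{gammapm}
\gamma_n=\pm\kappa\delta\,\overline\Theta\,(n-\Delta)(\Delta-1)\sin\omega\,\cos^{\Delta-2}\omega+O(n\Delta^2\delta^{3/2}),
\end{equation}
where
\[
\overline\Theta=\mu(\mathsf b)\,\mu(\mathsf b^2)^\Delta\prod_{j=1}^\Delta\frac1M\sum_{\iota=1}^M\tfrac12|\theta_j(\iota)|^2 .
\]
For large $\Delta$, each of these $\Delta$ averages has prior mean at least $1-1/(2\Delta)$ and variance at most $\Delta^4/M$. By Chebyshev's inequality, with prior probability at least $0.99$,
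\[
\overline\Theta\ge(1-1/\Delta)^{2\Delta+1}\ge1/32 .
\]
Also $(\Delta-1)\sin\omega\cos^{\Delta-2}\omega\ge c\sqrt\Delta$ and $n\ge100\Delta$, while $\Delta^2\delta^{1/2}\to0$ as $B\to\infty$. On this event, (\ref{gammapm}) gives
\begin{equation}\label{sep}
\pm\gamma_n\ge\Gamma\triangleq cn\sqrt{\Delta/B}.
\end{equation}

\paragraph{Step 3: each call reveals little about the sign.}
Now draw the labels from the prior. Call an answer $x'$ \emph{fresh} if $\iota(x')$ differs from the indices of all earlier answers and of all queries so far, including the current one. Suppose that all previous answers were fresh, and let $x$ be the next query.

At a fresh point $x'$, the labels $\theta_j(\iota(x'))$ are centred and independent of each other and of the past. Integrating them in (\ref{kernel}), we find that the predictive density is
\begin{equation}\label{pred}
p^\pm(x')=1+\varepsilon\,\mathsf b(x')\mathsf e(x')\,\E^\pm[\im\Psi_\Delta(x)\,|\,\text{past}].
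\end{equation}
We claim that, for every such past,
\begin{equation}\label{claim}
\big|\E^+[\theta_\Delta(\iota(x))\,|\,\text{past}]-\E^-[\theta_\Delta(\iota(x))\,|\,\text{past}]\big|\le3\varepsilon^\Delta .
\end{equation}

The posterior law of the labels is proportional to the prior times one copy of (\ref{kernel}) for each past call. A call whose query and answer have indices $\iota$ and $\iota'$ contributes:
\begin{itemize}
\item a factor joining the vertices $(\iota,j)$ and $(\iota',j+1)$, for each $j<\Delta$;
\item a factor at the vertex $(\iota,\Delta)$;
\item a factor at the vertex $(\iota',1)$, which is the only one depending on the sign.
\end{itemize}
By freshness, each vertex at level $j+1$ has at most one neighbour at level $j$. The graph is therefore a forest, and each component has at most one vertex at level $1$. If the component of $(\iota(x),\Delta)$ contains no sign-dependent factor, then (\ref{claim}) is trivial. Otherwise, it contains a path $v_1,\dots,v_\Delta=(\iota(x),\Delta)$, with $v_j$ at level $j$, and the only sign-dependent factor is at $v_1$.

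Integrate out the subtrees attached to this path. Each of them contributes a positive affine function of the label at its point of attachment, as does each factor at $v_\Delta$. Let $\nu_j$ be the prior at $v_j$ multiplied by these functions and normalized. It does not depend on the sign, and it has a log-concave density with respect to $\mathcal N(0,I_2)$. By the Brascamp--Lieb inequality \cite[Theorem~4.1]{BL}, the covariance matrix of such a measure is bounded by the identity. Thus the mean $m_j$ and covariance $C_j$ of $\nu_j$ satisfy $|m_j|\le\Delta$ and $C_j\preceq I_2$.

Write $\theta_j\in\mathbb R^2$ for the label at $v_j$. The posterior along the path is proportional to
\[
(1+h_1\cdot\theta_1)\prod_{j=1}^{\Delta-1}(1+\varepsilon\,\theta_{j+1}\cdot A_j\theta_j)\prod_{j=1}^\Delta\nu_j(\dd\theta_j).
\]
Here the matrices $A_j$ have norm at most $1$, $|h_1|\le\varepsilon$, and only $h_1$ depends on the sign. Integrating $\theta_1,\theta_2,\dots$ in turn gives the recursion
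\[
y_j=m_j+\frac{C_jh_j}{1+h_j\cdot m_j},\qquad h_{j+1}=\varepsilon A_jy_j ,
\]
where $y_j$ is the mean of the probability measure proportional to $(1+h_j\cdot\theta)\nu_j(\dd\theta)$. In particular, $|h_j|\le\varepsilon\Delta$, and $y_\Delta$ is the posterior mean in (\ref{claim}).

On the ball $|h|\le\varepsilon\Delta$, the map $h\mapsto h/(1+h\cdot m_j)$ has Lipschitz constant at most $(1-\varepsilon\Delta^2)^{-2}$. Hence
\[
|y_\Delta^+-y_\Delta^-|\le2\varepsilon^\Delta(1-\varepsilon\Delta^2)^{-2\Delta}\le3\varepsilon^\Delta
\]
for large $B$, by (\ref{small}). This proves (\ref{claim}).

\paragraph{Step 4: conclusion.}
By (\ref{pred}) and (\ref{claim}), $|p^+-p^-|\le3\delta$ at fresh points, and $p^\pm\ge1/2$. The other points have $\mu$-measure at most $2B/M$, and so predictive probability at most $4/B^2$. Therefore
\[
\int_{\text{fresh}}\sqrt{p^+p^-}\,\dd\mu\ge1-\frac4{B^2}-\frac12\int_{\text{fresh}}\big(\sqrt{p^+}-\sqrt{p^-}\big)^2\dd\mu\ge1-\frac4{B^2}-\frac94\delta^2 .
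\]
Let $P^\pm$ be the laws of the $B$ answers under the two mixtures. Integrating successively over fresh answers shows that their Hellinger affinity is at least
\[
\Big(1-\frac4{B^2}-\frac94\delta^2\Big)^B\ge0.97
\]
for large $B$. The error probabilities of any test sum to at least half the squared affinity. Hence $P^+(\widehat\gamma\le0)+P^-(\widehat\gamma>0)\ge0.47$.

Together with (\ref{sep}), this shows that the probabilities of $\{|\widehat\gamma-\gamma_n|\ge\Gamma\}$ under the two mixtures sum to at least $0.45$. Thus
\[
R_{d,\alpha}(n,N)\ge\Gamma^2/5\ge cn^2D/B .
\]
All the models used are time-homogeneous and H\"older in both arguments, and have a known function $s$. \qed

\end{document}
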